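\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\Lz}{\mathcal L_z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}

\begin{document}
\begin{center}
\large\bf Factorial convergence of preconditioned Riemannian gradient methods for the rotating Gross--Pitaevskii energy: step size rules, global convergence and sharp rates
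\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract.}
In this article, we determine how fast preconditioned Riemannian gradient methods (P-RG) can converge to a minimizer of the rotating Gross--Pitaevskii energy in dimension $d=2,3$ when the step size may vary. Under the Morse--Bott condition, the best known local rate is $\frac{L-\mu}{L+\mu}+\varepsilon$ per step, where $\mu$ and $L$ bound the spectrum of the preconditioned Hessian. We prove that, with the same hypotheses and the same preconditioner, a schedule of bounded positive step sizes reduces the error by the factor $(C/n)^{\alpha n}$ in $n$ steps. The exponent $\alpha$ is positive for every admissible preconditioner. One can take $\alpha=1/d$ for the $H^1$ Sobolev gradient, and $\alpha=2/d$ for the energy-adaptive and the quasi-optimal preconditioners. For each problem, the schedule attains every exponent that any first-order scheme with bounded coefficients attains. Without the Morse--Bott condition, no such scheme contracts uniformly. Examples show that $1/d$ and $2/d$ cannot be increased. A second step size rule needs no spectral information, can be started anywhere, and has the rate $n^{-(\alpha-o(1))n}$ whenever it approaches a Morse--Bott minimizer. Finally, we answer a question of Feng and Tang: letting the shift of the quasi-optimal preconditioner tend to zero with the residual gives quadratic convergence.\par}

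\section{Introduction}

At very low temperature, a dilute Bose gas is described by one macroscopic wave function. Suppose that the gas is confined by a potential $V$ and rotates about the $z$-axis with frequency $\Omega\ge0$. Its stable states are then the local minimizers of the Gross--Pitaevskii energy
\begin{equation}\label{energy}
E(\phi):=\frac12\int_{\D}\Big(\frac12|\nabla\phi|^2+V|\phi|^2-\Omega\overline\phi\Lz\phi+F(|\phi|^2)\Big)\,\mathrm d\bm x
\end{equation}
on the manifold $\M:=\{\phi\in H_0^1(\D):\|\phi\|_{L^2}=1\}$; see \cite{BC}. Here $\D\subset\mathbb R^d$, $\Lz=-i(x\partial_y-y\partial_x)$, and $F(\rho)=\int_0^\rho f(s)\,\mathrm ds$ models the interaction. Phase shifts and rotations leave $E$ unchanged, so the minimizers come in orbits and the Hessian is singular.

Projected Sobolev gradient methods \cite{DK,DP,HP} and their conjugate gradient variants \cite{ALT,DP} are standard solvers for this problem. For rotating condensates, Henning and Yadav \cite{HY} proved local linear convergence of the energy-adaptive method. Feng and Tang \cite{FT} treated a general class of preconditioners under the Morse--Bott condition. They obtained the factor $\sqrt{1-\mu/L}+\varepsilon$ per step for the whole class, and $\frac{L-\mu}{L+\mu}+\varepsilon$ for a quasi-optimal preconditioner with a shift $\sigma_0>0$. They asked whether $\sigma_0\to0$ leads to superlinear or quadratic convergence. Feng, Henning and Tang \cite{FHT} extended the second factor to general preconditioners and showed that the Morse--Bott condition separates linear from sublinear convergence. Related rates are known for Nesterov's method in finite dimensions \cite{FY} and for the shifted $J$-method \cite{HH}. All these rates are linear.

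The factor $\frac{L-\mu}{L+\mu}$ is optimal for a constant step size, and it depends only on the two ends of the spectrum. However, the assumptions of \cite{FT} make the preconditioned Hessian a compact perturbation of the identity. It is classical that such a structure makes conjugate gradients superlinear for linear equations \cite{Wi,Ne}, and that it helps quasi-Newton methods \cite{Gr}. We show that the plain P-RG can exploit it fully through its step sizes, although the problem is nonlinear and its minimizers are not isolated.

\textbf{Contribution.} Under the assumptions of \cite{FT}, we replace the linear rate by
\[
\|\phi^n-\phi_*\|_{H^1}\le (C/n)^{\alpha n}\dist(\phi^0,\cS)\qquad\text{for all }n\ge1,
\]
where $\cS$ is the orbit of a minimizer and $\phi_*\in\cS$ (Theorem~\ref{upper}). For the energy-adaptive preconditioner, accuracy $\varepsilon$ is thus reached within
\[
\Big(\frac d2+o(1)\Big)\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}
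\]
steps as $\varepsilon\to0$. The condition number $L/\mu$ no longer appears in the leading term. Theorem~\ref{lower} is a matching lower bound for every problem and every admissible preconditioner, and it also covers momentum and conjugate gradient schemes. Theorem~\ref{global} obtains the exponent $\alpha-o(1)$ with step sizes computed from the gradients alone. Theorem~\ref{newton} answers the question on $\sigma_0$.

Several ingredients are known in other settings. Leja points were used as reciprocal step sizes for linear systems by Reichel \cite{Re}. Step sizes computed from stored gradients are the idea of Fletcher's limited memory steepest descent \cite{Fl}, whose R-linear convergence on quadratics is proved in \cite{CG}. Our second rule combines that idea with initial iterations as in \cite{SS} and a regularized least squares problem as in \cite{SAB}. The lower bound uses the polynomial method of \cite{NY}. The proof of Theorem~\ref{newton} adapts the regularized Newton argument of \cite{LFQY}.

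Section~\ref{S2} fixes the setting, and Section~\ref{S3} describes the algorithms. Section~\ref{S4} states and proves the convergence results. Section~\ref{S5} gives the examples for the sharpness of the exponents, and Section~\ref{S6} concludes.

\section{Preliminaries}\label{S2}
\subsection{Problem settings and notations}

We work under the following assumptions from \cite{FT}.
\begin{itemize}
\item[\bf(A1)] $\D\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain, invariant under the rotations $A_\beta$ about the $z$-axis.
\item[\bf(A2)] $V\in L^\infty(\D)$ is real and invariant under these rotations.
\item[\bf(A3)] $f:[0,\infty)\to[0,\infty)$ is continuous, differentiable on $(0,\infty)$, and $f(0)=0$. The function $\tilde f(s):=f'(s^2)s^2$ tends to $0$ as $s\to0^+$, and $|\tilde f(s_1)-\tilde f(s_2)|\le C(s_1+s_2)^\theta|s_1-s_2|$ for some $\theta\in[0,3)$.
\item[\bf(A4)] $V\ge\frac{1+K}2\Omega^2(x^2+y^2)$ for some $K>0$.
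\end{itemize}

Functions are complex-valued, but all spaces are regarded as real Hilbert spaces. Thus $(v,w)_{L^2}=\operatorname{Re}\int v\overline w$, and $\cI v:=(v,\cdot)_{L^2}\in H^{-1}(\D)$. We write $\|\cdot\|$ for the $H^1$-norm, $\dist$ for the corresponding distance, and $\la\cdot,\cdot\ra$ for the duality pairing. For $\phi\in\M$, we set
\[
T_\phi\M:=\{v\in H_0^1(\D):(v,\phi)_{L^2}=0\},\qquad \Pi_\phi v:=v-(v,\phi)_{L^2}\,\phi .
\]
For $\cS\subset\M$, let $B_\delta(\cS):=\{\phi\in\M:\dist(\phi,\cS)<\delta\}$. Positive constants $c,C$ may depend on the problem, the minimizer and the preconditioner, but not on the iterate or the step number. We write $X\asymp Y$ if $cY\le X\le CY$.

\subsection{Properties of the problem}

Let $\cH_0:=-\frac12\Delta+V-\Omega\Lz$ and $\cH_\phi:=\cH_0+f(|\phi|^2)$. Then
\[
E'(\phi)=\cH_\phi\phi,\qquad E''(\phi)v=\cH_\phi v+2f'(|\phi|^2)\operatorname{Re}(\overline\phi v)\,\phi .
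\]
We put $\widetilde\lambda_\phi:=\la E'(\phi),\phi\ra$ and $\res(\phi):=\|E'(\phi)-\widetilde\lambda_\phi\cI\phi\|_{H^{-1}}$.

By \textbf{(A4)}, $\cH_0$ is coercive on $H_0^1(\D)$, so the sublevel sets of $E$ are bounded. On bounded subsets of $H_0^1(\D)$, the maps $\phi\mapsto\cH_\phi$ and $\phi\mapsto E''(\phi)$ are Lipschitz in the operator norm, and the G\aa rding inequality
\begin{equation}\label{garding}
\la E''(\phi)v,v\ra\ge c\|v\|^2-C\|v\|_{L^2}^2
\end{equation}
holds \cite[Proposition 2.3 and Appendix B]{FT}. These facts follow from the H\"older, Sobolev and Gagliardo--Nirenberg inequalities. Indeed, the derivative $DG$ of $G(z)=f(|z|^2)z$ satisfies $DG(0)=0$ and $|DG(z)-DG(w)|\le C(|z|+|w|)^\theta|z-w|$, with $\theta+3<6$.

Let $\phi_g$ be a local minimizer of $E$ on $\M$, and let
\[
\cS:=\{e^{i\omega}\phi_g(A_\beta\,\cdot):\omega,\beta\in\mathbb R\}
\]
be its orbit. Every $u\in\cS$ has the same energy $E_\cS$ and satisfies $E'(u)=\lambda_g\cI u$ with the same $\lambda_g$. The operator $\cB_u:=E''(u)-\lambda_g\cI$ is nonnegative on $T_u\M$. The next result shows that the additional assumption $\Lz\phi_g\in H_0^1(\D)$ of \cite{FT} is not needed.

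\begin{prop}\label{orbit}
We have $\phi_g\in L^\infty(\D)$ and $\Lz\phi_g\in H_0^1(\D)$. The orbit $\cS$ is a compact embedded $C^1$ submanifold, and $T_u\cS=\operatorname{span}\{iu,i\Lz u\}\subset\ker\cB_u$ for $u\in\cS$.
\end{prop}
The proof is given in Appendix~\ref{AppA}.

\begin{definition}
$E$ is a \emph{Morse--Bott functional on $\cS$} if, for $u\in\cS$, the kernel of the form $\la\cB_u\cdot,\cdot\ra$ on $T_u\M$ equals $T_u\cS$.
\end{definition}

\section{Preconditioned Riemannian gradient methods}\label{S3}
\subsection{Riemannian geometric structure of the problem}

A preconditioner assigns a symmetric operator $\cP_\phi:H_0^1(\D)\to H^{-1}(\D)$ to each $\phi$ in a neighborhood of $\cS$ in $\M$. We write $(v,w)_{\cP_\phi}:=\la\cP_\phi v,w\ra$ and assume the following.
\begin{itemize}
\item[\bf(A5)]
$(i)$ $(\gamma v,\gamma v)_{\cP_{\gamma\phi}}=(v,v)_{\cP_\phi}$ for every phase shift or rotation $\gamma$.

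$(ii)$ On bounded sets, $\cP_\phi$ is uniformly bounded, uniformly coercive, and Lipschitz in $\phi$ in the operator norm.

$(iii)$ For some $p\in[2,6)$, $\|(E''(u)-\cP_u)v\|_{H^{-1}}\le C\|v\|_{L^p}$ for all $u\in\cS$ and $v\in H^1_0(\D)$.
\end{itemize}
These conditions follow from assumption (A6) of \cite{FT}. The Riemannian gradient $g(\phi)\in T_\phi\M$ and the retraction are defined by
\[
(g(\phi),v)_{\cP_\phi}=\la E'(\phi),v\ra\quad\text{for all }v\in T_\phi\M,\qquad
\mathfrak R_\phi(v):=\frac{\phi+v}{\|\phi+v\|_{L^2}} .
\]
Since $\la E'(\phi)-\widetilde\lambda_\phi\cI\phi,v\ra=(g(\phi),\Pi_\phi v)_{\cP_\phi}$ for all $v$, we have $\|g(\phi)\|\asymp\res(\phi)$ on bounded sets.

The standard preconditioners are, with $a\ge0$ and $\sigma_0>0$,
\begin{gather*}
\cP_1=a\cI-\tfrac12\Delta\ \text{ or }\ a\cI-\tfrac12\Delta+V,\qquad \cP_2=a\cI+\cH_0,\qquad \cP_3=a\cI+\cH_\phi,\\
\cP_4=E''(\phi)-(\widetilde\lambda_\phi-\sigma_0)\cI .
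\end{gather*}
Here $\cP_3$ is the energy-adaptive preconditioner of \cite{HP}, and $\cP_4$ is the quasi-optimal one of \cite{FT}. The first three satisfy \textbf{(A5)}-$(i)$ and $(ii)$ on all of $\M$. For $\cP_4$, we use the following estimate.

\begin{prop}\label{coercive}
For $\phi\in\M$ close to $\cS$, $\sigma\in(0,1]$ and $v\in T_\phi\M$,
\[
\big\la\big(E''(\phi)-(\widetilde\lambda_\phi-\sigma)\cI\big)v,v\big\ra\ge\big(c\sigma-C\dist(\phi,\cS)\big)\|v\|^2 .
\]
\end{prop}

Thus $\cP_4$ is coercive on $T_\phi\M$ near $\cS$. We tacitly add a large multiple of $(\phi,\cdot)_{L^2}\cI\phi$ to it. This makes it coercive on $H_0^1(\D)$ and does not change $g(\phi)$.

For $u\in\cS$, the preconditioned Hessian $\cA_u:T_u\M\to T_u\M$ is defined by $(\cA_uv,w)_{\cP_u}=\la\cB_uv,w\ra$ for $v,w\in T_u\M$. It is self-adjoint and nonnegative for $(\cdot,\cdot)_{\cP_u}$, and it vanishes on $T_u\cS$. Let $\cN_u$ be the $\cP_u$-orthogonal complement of $T_u\cS$ in $T_u\M$, and set
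\[
\Sigma:=\operatorname{spec}\big(\cA_u|_{\cN_u}\big),\qquad\mu:=\min\Sigma,\qquad L:=\max\Sigma .
\]
By \textbf{(A5)}-$(i)$, these do not depend on $u$.

\begin{prop}\label{decay}
The operator $\cA_u-I$ is compact on $\cN_u$. List its eigenvalues with multiplicity as $|\kappa_1|\ge|\kappa_2|\ge\cdots$, padded with zeros if the rank is finite. Then $|\kappa_j|\le Cj^{-\alpha}$ with
\begin{equation}\label{alpha}
\alpha=\begin{cases}
\frac1d-\frac12+\frac1p>0&\text{for every preconditioner satisfying \textbf{(A5)}},\\[2pt]
\frac1d&\text{for }\cP_1,\\[2pt]
\frac2d&\text{for }\cP_2,\ \cP_3\text{ and }\cP_4 .
\end{cases}
\end{equation}
The preconditioners $\cP_1,\dots,\cP_4$ satisfy \textbf{(A5)}-$(iii)$ with $p=2$.
\end{prop}

Both propositions are proved in Appendix~\ref{AppB}. In particular, $\Sigma=\{1\}\cup\{1+\kappa_j:j\ge1\}$, and $E$ is Morse--Bott on $\cS$ if and only if $\mu>0$.

\subsection{Algorithms}

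The P-RG with step sizes $\tau_n$ is
\begin{equation}\label{PRG}
\phi^{n+1}=\mathfrak R_{\phi^n}\big(-\tau_n\,g(\phi^n)\big).
\end{equation}

Let $\mu>0$. The \emph{Leja points} $x_0,x_1,\ldots\in\Sigma$ are chosen successively, with $x_0=1$, so that
\begin{equation}\label{leja}
s_n:=\max_{x\in\Sigma}|Q_n(x)|=|Q_n(x_n)|,\qquad\text{where }Q_n(x):=\prod_{j<n}\Big(1-\frac x{x_j}\Big).
\end{equation}

\medskip\noindent\textbf{Algorithm 1 (spectral step sizes).}
Set $n_0=0$ and $n_{m+1}=n_m+\lfloor n_m/2\rfloor+1$. Run \eqref{PRG} with
\[
\tau_n=1/x_{n-n_m}\qquad\text{for }n_m\le n<n_{m+1}.
\]

All these step sizes lie in $[1/L,1/\mu]$, and they do not depend on $\phi^0$. Like the step size $2/(L+\mu)$ of \cite{FT,FHT}, they use spectral information at the minimizer. The second algorithm uses none.

\medskip\noindent\textbf{Algorithm 2 (adaptive step sizes).}
Given $\psi^m\in\M$, put $\varrho:=\|g(\psi^m)\|$. If $\varrho=0$, keep the sequence constant. Otherwise set
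\[
\ell:=\max\{3,\log(1/\varrho)\},\qquad k:=\lceil\ell/\log^3\ell\rceil,\qquad N:=k+\lceil\ell/\log^2\ell\rceil .
\]
\begin{enumerate}
\item From $\phi^0=\psi^m$, take $N$ steps \eqref{PRG} with step size $1$. Write $g_j:=g(\phi^j)$.
\item Find $\bm c=(c_0,\dots,c_{k-1})\in\mathbb R^k$ minimizing
\[
J(\bm c):=\Big\|g_N+\sum_{i<k}c_i\,g_{N-k+i}\Big\|^2+\varrho^3|\bm c|^2 .
\]
Let $z_1,\dots,z_k\in\mathbb C$ be the roots of $q_{\bm c}(z):=z^k+\sum_{i<k}c_iz^i$.
\item Take $k$ further steps with step sizes $1/y_i$, where $y_i:=\max\{1/\ell,\,1-\operatorname{Re}z_i\}$.
\item Put $\chi^m:=\phi^{N+k}$ if $E(\phi^{N+k})\le E(\psi^m)$, and $\chi^m:=\psi^m$ otherwise.
\item Put $\psi^{m+1}:=\mathfrak R_{\chi^m}(-\tau g(\chi^m))$, where $\tau$ is the largest of $1,\frac12,\frac14,\dots$ such that $E(\psi^{m+1})\le E(\chi^m)-\frac\tau2\|g(\chi^m)\|^2_{\cP_{\chi^m}}$.
\end{enumerate}
We count every step of the form \eqref{PRG}, including rejected steps and line search trials. We denote by $\psi^{(n)}$ the last $\psi^m$ completed within $n$ steps.

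For the lower bound, we allow a much larger class of methods.
\begin{definition}
A \emph{first-order scheme with bound $\Theta\ge1$} is a sequence in $\M$ in which $\phi^{j+1}$ is the $L^2$-normalization of
\[
\sum_{i\le j}\big(b_{ji}\phi^i+a_{ji}\,g(\phi^i)\big),\qquad\text{where }\sum_{i\le j}b_{ji}=1,\quad|a_{ji}|,|b_{ji}|\le\Theta .
\]
The real coefficients may be chosen in any way, even with knowledge of $\phi^0$ and $\cS$.
\end{definition}
This includes the P-RG and its usual momentum and conjugate gradient variants, as long as their parameters stay bounded.

\section{Convergence analysis}\label{S4}
Assumptions \textbf{(A1)}--\textbf{(A5)} are in force throughout this section.

\subsection{Main results}

\begin{thm}\label{upper}
Let $E$ be a Morse--Bott functional on $\cS$. Then
\begin{equation}\label{star}
s_n\le(C/n)^{\alpha n}\qquad\text{for all }n\ge1
\end{equation}
holds with the exponents \eqref{alpha}. For every $\alpha>0$ satisfying \eqref{star}, there are $\delta,M>0$ with the following property. For each $\phi^0\in B_\delta(\cS)$, the iterates of Algorithm~1 converge to a point $\phi_*\in\cS$, and
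\[
\|\phi^n-\phi_*\|\le\Big(\frac Mn\Big)^{\alpha n}\dist(\phi^0,\cS)\qquad\text{for all }n\ge1 .
\]
\end{thm}

The numbers $s_n$ also bound the error from below.

\begin{thm}\label{lower}
$(i)$ Let $E$ be a Morse--Bott functional on $\cS$. There is $c>0$ such that, for all $n\ge1$, $\Theta\ge1$ and $\delta>0$, there is $\phi^0\in B_\delta(\cS)\setminus\cS$ for which every first-order scheme with bound $\Theta$ satisfies
\[
\dist(\phi^n,\cS)\ge c^ns_n\dist(\phi^0,\cS).
\]
$(ii)$ If $E$ is not Morse--Bott on $\cS$, the same holds with $\frac12$ in place of $c^ns_n$.
\end{thm}

Combining the two theorems gives the optimality of Algorithm~1 for each problem.

\begin{corollary}\label{equiv}
For $\alpha>0$, the following statements are equivalent.
\begin{itemize}
\item[$(a)$] There are $C,\Theta,\delta$ such that every $\phi^0\in B_\delta(\cS)$ starts a first-order scheme with bound $\Theta$ that satisfies $\dist(\phi^n,\cS)\le(C/n)^{\alpha n}\dist(\phi^0,\cS)$ for all $n\ge1$.
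\item[$(b)$] $E$ is Morse--Bott on $\cS$, and \eqref{star} holds.
\item[$(c)$] $E$ is Morse--Bott on $\cS$, and Algorithm~1 satisfies the estimate of Theorem~\ref{upper}.
\end{itemize}
\end{corollary}

The next theorem needs neither the spectrum nor a good initial guess.

\begin{thm}\label{global}
Let $\cP_\phi$ satisfy \textbf{(A5)}-$(i)$ and $(ii)$ on all of $\M$, and start Algorithm~2 from any $\psi^0\in\M$.

$(i)$ The energies $E(\psi^m)$ are nonincreasing, and $\{\psi^m\}$ is relatively compact in $H_0^1(\D)$. All its accumulation points are critical points of $E$ on $\M$.

$(ii)$ Suppose that one accumulation point is a local minimizer, and that $E$ is Morse--Bott on its orbit $\cS$. Then Step~4 rejects only finitely often, and the whole sequence converges to a point $\phi_*\in\cS$. With $\alpha$ as in \eqref{alpha},
\[
\|\psi^{(n)}-\phi_*\|\le n^{-(\alpha-o(1))n}\qquad\text{as }n\to\infty .
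\]
\end{thm}

Theorem~\ref{upper} shows that superlinear convergence is possible with $\cP_4$ for every fixed $\sigma_0>0$. A shift that tends to zero gives more.

\begin{thm}\label{newton}
Let $E$ be a Morse--Bott functional on $\cS$. Consider \eqref{PRG} with $\tau_n=1$ and $\cP_4$, where $\sigma_0$ is replaced in step $n$ by $M\res(\phi^n)$. For each sufficiently large $M$, there are $\delta,C>0$ such that for $\phi^0\in B_\delta(\cS)$ the iterates are well defined, converge to a point $\phi_*\in\cS$, and satisfy
\[
\|\phi^{n+1}-\phi_*\|\le C\|\phi^n-\phi_*\|^2 .
\]
The iteration is understood to stop if $\res(\phi^n)=0$.
\end{thm}

\subsection{Technical lemmas}

The first three lemmas compare a long run of the P-RG with a polynomial in $\cA_u$. Their constants are uniform in $u\in\cS$.

\begin{lemma}\label{lin}
For $u\in\cS$ and $\phi\in\M$ close to $u$,
\[
\Pi_u(\phi-u)=\phi-u+O(\|\phi-u\|^2),\qquad g(\phi)=\cA_u\Pi_u(\phi-u)+O(\|\phi-u\|^2).
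\]
\end{lemma}
\begin{proof}
The first identity follows from $(\phi-u,u)_{L^2}=-\frac12\|\phi-u\|_{L^2}^2$. Put $r=\|\phi-u\|$, $e=\Pi_u(\phi-u)$ and $y=\cA_ue$. Since $y\in T_u\M$, we have $\Pi_\phi y=y+O(r^2)$. For $w\in T_\phi\M$, we have $\Pi_uw=w+O(r\|w\|)$. As $E''$ and $\cP$ are Lipschitz, the following holds up to errors $O(r^2\|w\|)$:
\[
(g(\phi),w)_{\cP_\phi}=\la E'(\phi)-\lambda_g\cI\phi,w\ra\approx\la\cB_ue,\Pi_uw\ra=(y,\Pi_uw)_{\cP_u}\approx(\Pi_\phi y,w)_{\cP_\phi}.
\]
Take $w=g(\phi)-\Pi_\phi y$ and use coercivity.
\end{proof}

\begin{lemma}\label{base}
Let $\phi\in\M$ and let $r=\dist(\phi,\cS)$ be small. There are $u\in\cS$ and $v\in\cN_u$ such that $\phi=u+v+O(r^2)$ and $\|v\|\asymp r$. If $E$ is Morse--Bott on $\cS$, then
\[
\|g(\phi)\|\asymp\res(\phi)\asymp r\qquad\text{and}\qquad E(\phi)-E_\cS\asymp r^2 .
\]
\end{lemma}
\begin{proof}
Choose $u_0\in\cS$ with $\|\phi-u_0\|=r$, and let $u$ minimize $\|\phi-\cdot\|_{\cP_{u_0}}$ over $\cS$. Then $r\le\|\phi-u\|\le Cr$ and $\|u-u_0\|\le Cr$. For $z\in T_u\cS$, minimality gives $(\phi-u,z)_{\cP_{u_0}}=0$, and hence $(\phi-u,z)_{\cP_u}=O(r^2\|z\|)$. So the component of $\Pi_u(\phi-u)$ in $T_u\cS$ is $O(r^2)$, and its component $v$ in $\cN_u$ has the stated properties.

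Lemma~\ref{lin} gives $g(\phi)=\cA_uv+O(r^2)$. Taylor's formula for $E-\frac{\lambda_g}2\|\cdot\|_{L^2}^2$ gives $E(\phi)-E_\cS=\frac12(\cA_uv,v)_{\cP_u}+O(r^3)$. The remaining claims follow from $\mu>0$.
\end{proof}

\begin{lemma}\label{sweep}
There are $b_0\ge2$ and $\delta_1,C>0$ with the following property. Let $\Theta\ge1$, $b:=b_0\Theta$, $k\ge1$ and $r:=\dist(\phi^0,\cS)\le\delta_1b^{-k}$. Let $u,v$ be given by Lemma~\ref{base} for $\phi^0$. If $|\tau_i|\le\Theta$ for $i<k$, and $q_j(x):=\prod_{i<j}(1-\tau_ix)$, then the iterates \eqref{PRG} satisfy
\[
\|\phi^j-u-q_j(\cA_u)v\|+\|g(\phi^j)-\cA_uq_j(\cA_u)v\|\le Cb^{2j}r^2\qquad\text{for }0\le j\le k .
\]
\end{lemma}
\begin{proof}
Put $e_j=\phi^j-u$, and suppose that $\Theta\|e_j\|$ is small. Then $\|\tau_jg(\phi^j)\|\le C\Theta\|e_j\|$. Since $g(\phi^j)\in T_{\phi^j}\M$, normalization changes $\phi^j-\tau_jg(\phi^j)$ by $O(\Theta^2\|e_j\|^2)$. By Lemma~\ref{lin},
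\[
e_{j+1}=(I-\tau_j\cA_u\Pi_u)e_j+O(\Theta^2\|e_j\|^2).
\]
For large $b_0$, we have $\|I-\tau_j\cA_u\Pi_u\|\le b$ and $\|e_{j+1}\|\le b\|e_j\|$. By induction $\|e_j\|\le Cb^jr$ for $j\le k$, and $\Theta\|e_j\|\le C\delta_1$ is indeed small for $j<k$.

The numbers $\varepsilon_j:=\|e_j-q_j(\cA_u)v\|$ satisfy $\varepsilon_0\le C'r^2$ and $\varepsilon_{j+1}\le b\varepsilon_j+C'b^{2j+2}r^2$. Since $b\ge2$, induction gives $\varepsilon_j\le2C'b^{2j}r^2$. The bound for the gradient follows from Lemma~\ref{lin}.
\end{proof}

The last lemma collects elementary facts of polynomial interpolation.

\begin{lemma}\label{poly}
Let $\mu>0$, and let $q$ be a real polynomial of degree at most $n$ with $q(0)=1$.

$(i)$ $\max_{0\le i\le n}|q(x_i)|\ge(\mu/(3L))^ns_n$.

$(ii)$ $s_n\le(6L/\mu^2)^n|\kappa_1\cdots\kappa_n|$.

$(iii)$ For distinct $y_0,\dots,y_n\in\Sigma$, we have $\max_i|q(y_i)|\ge(2L)^{-n}\min_i\prod_{j\ne i}|y_i-y_j|$. In particular, the right-hand side is a lower bound for $s_n$.
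\end{lemma}
\begin{proof}
$(i)$ We may assume that $s_n>0$. Write $q=\sum_{k\le n}c_kQ_k/s_k$ and $H=\max_i|q(x_i)|$. At $x_k$, the function $|Q_j|/s_j$ equals $0$ for $j>k$, equals $1$ for $j=k$, and is at most $1$ for $j<k$. Therefore $|c_k|\le H+\sum_{j<k}|c_j|$, which gives $|c_k|\le2^kH$. Also $s_{k+1}\le(L/\mu)s_k$. Evaluating at $0$, we obtain
\[
1\le H\sum_{k\le n}\frac{2^k}{s_k}\le\frac H{s_n}\sum_{k\le n}2^k\Big(\frac L\mu\Big)^{n-k}\le\frac H{s_n}\Big(\frac{3L}\mu\Big)^n .
\]

$(ii)$ Apply $(i)$ to $q(x)=\prod_{j\le n}(1-x/(1+\kappa_j))$. A point $x\in\Sigma$ that is not a root satisfies $|x-1|\le|\kappa_n|$, so $|q(x)|\le\prod_{j\le n}(2|\kappa_j|/\mu)$.

$(iii)$ Use the Lagrange formula $1=\sum_iq(y_i)\prod_{j\ne i}y_j/(y_j-y_i)$ and $n+1\le2^n$. For the last claim, take $q=Q_n$.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{upper}]
Proposition~\ref{decay}, Lemma~\ref{poly}-$(ii)$ and $n!\ge(n/e)^n$ give \eqref{star} with the exponents \eqref{alpha}.

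Now let $\alpha$ satisfy \eqref{star}. Put $r_n=\dist(\phi^n,\cS)$ and $b=b_0/\mu$. Consider a restart time $t=n_m$, and put $k=\lfloor t/2\rfloor+1$. If $b^kr_t\le\delta_1$, then Lemma~\ref{sweep}, started at $\phi^t$, gives
\begin{equation}\label{rec}
r_{t+j}\le C_1s_jr_t+C_1b^{2j}r_t^2\qquad\text{for }1\le j\le k .
\end{equation}
Choose $M_0\ge1$ with $2C_1s_j\le(M_0/j)^{\alpha j}$ for all $j\ge1$. Set
\[
M_1:=3eM_0,\qquad\beta_0:=1,\qquad\beta_t:=(M_1/t)^{\alpha t}.
\]
For $t\ge1$ and $1\le j\le t/2+1$,
\[
\log\big(\beta_t\,b^{2j}j^{\alpha j}\big)\le-\tfrac\alpha2\,t\log t+O(t).
\]
So $\beta_tb^{2j}j^{\alpha j}$ is bounded uniformly in $t\ge0$ and $1\le j\le t/2+1$. We can therefore fix $\delta$, independently of $t$, such that $r_0<\delta$ and $r_t\le\beta_tr_0$ imply $b^kr_t\le\delta_1$ and $2C_1b^{2j}r_t\le j^{-\alpha j}$. In that case \eqref{rec} yields
\begin{equation}\label{rec2}
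r_{t+j}\le(M_0/j)^{\alpha j}\beta_t\,r_0\qquad\text{for }1\le j\le k .
\end{equation}

At the next restart time $n=t+k$, we have $n\le3k$ and $(n/t)^t\le e^k$, where the latter power is read as $1$ for $t=0$. Hence
\[
\frac{\beta_n}{\beta_t}\ge\Big(\frac{M_1}{en}\Big)^{\alpha k}\ge\Big(\frac{M_0}k\Big)^{\alpha k}.
\]
Thus $r_n\le\beta_nr_0$, and by induction \eqref{rec2} holds at every restart time. For a general $n=t+j$, the inequality $t^tj^j\ge(n/2)^n$ gives
\[
r_n\le(2M_1/n)^{\alpha n}r_0 .
\]

Finally, $\|\phi^{n+1}-\phi^n\|\le Cr_n$ by Lemma~\ref{lin}. For $n\ge1$,
\[
\sum_{i\ge n}\Big(\frac{2M_1}i\Big)^{\alpha i}\le\Big(\frac{2M_1}n\Big)^{\alpha n}\sum_{l\ge0}\Big(\frac{2M_1}{l+1}\Big)^{\alpha l},
\]
and the last series converges. So the iterates converge to a point of $\cS$ at the stated rate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Fix $u\in\cS$ and $0\ne v\in\cN_u$, and let $\phi^0=\mathfrak R_u(tv)$ with $t\to0^+$. We claim that
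\begin{equation}\label{expand}
\phi^j=u+t\,q_j(\cA_u)v+O(t^2)\qquad\text{for }0\le j\le n,
\end{equation}
where $q_j$ is a real polynomial of degree at most $j$ with $q_j(0)=1$. The remainder and the coefficients of $q_j$ are bounded uniformly over all schemes with bound $\Theta$.

For $j=0$, take $q_0=1$. If \eqref{expand} holds up to $j$, then $g(\phi^i)=t\cA_uq_i(\cA_u)v+O(t^2)$ for $i\le j$ by Lemma~\ref{lin}. Before normalization, the next iterate therefore has the form \eqref{expand} with
\[
q_{j+1}(x)=\sum_{i\le j}(b_{ji}+a_{ji}x)\,q_i(x).
\]
Its $L^2$-norm is $1+O(t^2)$, because $q_{j+1}(\cA_u)v\in T_u\M$. This proves the claim.

Since $\cS$ is an embedded $C^1$ submanifold, $\dist(u+w,\cS)=\dist(w,T_u\cS)+o(\|w\|)$ as $w\to0$. Hence, uniformly over the schemes,
\begin{equation}\label{ratio}
\frac{\dist(\phi^n,\cS)}{\dist(\phi^0,\cS)}=\frac{\dist(q_n(\cA_u)v,T_u\cS)}{\dist(v,T_u\cS)}+o(1).
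\end{equation}

If $E$ is not Morse--Bott, choose $v\in\cN_u\cap\ker\cA_u$. Then $q_n(\cA_u)v=v$, and $(ii)$ follows.

For $(i)$, we may assume that $s_n>0$, so that $x_0,\dots,x_n$ are distinct. Each point of $\Sigma$ is an eigenvalue or a limit of eigenvalues. Choose $\cP_u$-orthonormal eigenvectors $v_0,\dots,v_n\in\cN_u$ with eigenvalues very close to $x_0,\dots,x_n$, and let $v=\sum_iv_i$. As the coefficients of $q_n$ are bounded, Lemma~\ref{poly}-$(i)$ gives
\[
\|q_n(\cA_u)v\|_{\cP_u}\ge\frac12\Big(\frac\mu{3L}\Big)^ns_n,\qquad\text{while }\|v\|_{\cP_u}=\sqrt{n+1}.
\]
On $\cN_u$, the norms $\dist(\cdot,T_u\cS)$ and $\|\cdot\|_{\cP_u}$ are equivalent. So \eqref{ratio} proves $(i)$ for small $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equiv}]
Theorem~\ref{lower} shows that $(a)$ implies $(b)$, and Theorem~\ref{upper} shows that $(b)$ implies $(c)$. Algorithm~1 is a first-order scheme with bound $1/\mu$, so $(c)$ implies $(a)$.
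\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
$(i)$ By construction $E(\psi^{m+1})\le E(\chi^m)\le E(\psi^m)$, so all these points lie in a bounded set. On that set, for $\tau\le1$,
\[
E\big(\mathfrak R_\chi(-\tau g(\chi))\big)\le E(\chi)-\tau\|g(\chi)\|^2_{\cP_\chi}+C\tau^2\|g(\chi)\|^2 .
\]
Thus Step~5 needs a bounded number of trials and returns $\tau\ge c$. Since $E$ is bounded below, $g(\chi^m)\to0$. It follows that $\res(\chi^m)\to0$ and $\|\psi^{m+1}-\chi^m\|\to0$.

Any subsequence of $\{\chi^m\}$ has a further subsequence that converges in $L^2$. Along it, \eqref{garding} gives
\[
c\|\chi^m-\chi^{m'}\|^2\le\la E'(\chi^m)-E'(\chi^{m'}),\chi^m-\chi^{m'}\ra+C\|\chi^m-\chi^{m'}\|^2_{L^2}\to0,
\]
because the residuals tend to zero and $\widetilde\lambda_{\chi^m}$ is bounded. The limit has residual zero. This proves $(i)$.

$(ii)$ \emph{One iteration.} Let $r=\dist(\psi^m,\cS)>0$ be small, and let $o(1)$ refer to $r\to0$. By Lemma~\ref{base}, $\varrho=e^{-\ell}\asymp r$. The parameters satisfy
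\begin{equation}\label{param}
k=o(N),\qquad\log k=(1-o(1))\log\ell,\qquad N\log\ell=o(\ell).
\end{equation}
All $N+k$ step sizes are at most $\ell$, and $(b_0\ell)^{2(N+k)}=\varrho^{-o(1)}$. So Lemma~\ref{sweep} applies to these steps, with remainders at most $\varrho^{2-o(1)}$.

Let $u,v$ be as in that lemma, and put $G:=(I-\cA_u)|_{\cN_u}$ and $w:=\cA_uv$. Then $\|g_j-G^jw\|\le\varrho^{2-o(1)}$ for $j\le N$. Consequently, for every $\bm c\in\mathbb R^k$,
\begin{equation}\label{noise}
\Big\|g_N+\sum_{i<k}c_ig_{N-k+i}-q_{\bm c}(G)G^{N-k}w\Big\|\le\varrho^{3/2}(1+|\bm c|).
\end{equation}

We test $J$ with the coefficients $\bm c^*$ of $\prod_{i\le k}(z+\kappa_i)$, which satisfy $|\bm c^*|\le C^k$. This polynomial vanishes at the eigenvalues $-\kappa_1,\dots,-\kappa_k$ of $G$. The rest of the spectrum of $G$ lies in $[-|\kappa_k|,|\kappa_k|]$. By \eqref{noise} and Proposition~\ref{decay},
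\[
J(\bm c^*)^{1/2}\le\eta:=C^Nk^{-\alpha(N-k)}\varrho+C^k\varrho^{3/2},\qquad\text{with }C\ge1 .
\]
The minimizer $\bm c$ satisfies $J(\bm c)^{1/2}\le\eta$, and in particular $\varrho^{3/2}|\bm c|\le\eta$. Using \eqref{noise} once more, we get
\[
\|q_{\bm c}(G)G^{N-k}w\|\le3\eta .
\]

The number $y_i$ is the projection of $1-z_i\in\mathbb C$ onto the convex set $[1/\ell,\infty)$. This set contains $\Sigma$ for large $\ell$. Hence, for $x\in\Sigma$,
\[
|1-x/y_i|\le\ell\,|y_i-x|\le\ell\,|(1-x)-z_i|,\qquad\text{so}\qquad\prod_{i\le k}|1-x/y_i|\le\ell^k|q_{\bm c}(1-x)| .
\]
We have $G^Nv=G^k\cA_u^{-1}G^{N-k}w$. The spectral theorem, Lemma~\ref{sweep} and \eqref{param} now give
\begin{equation}\label{gain}
\|\phi^{N+k}-u\|\le C^k\ell^k\eta+\varrho^{2-o(1)}\le\varrho\,\ell^{-(\alpha-o(1))N}.
\end{equation}
This is $o(r)$, so Step~4 accepts $\phi^{N+k}$ by the energy estimate of Lemma~\ref{base}. Step~5 multiplies the distance to $u$ by at most a constant. Thus \eqref{gain} also holds for $\psi^{m+1}$.

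\emph{Summation.} We now attach the index $m$ to $\varrho,\ell,N$. Once $\psi^m$ is close enough to $\cS$, the distance to $\cS$ is at least halved in every later iteration, and $\|\psi^{m+1}-\psi^m\|\le C\varrho_m$. So $\psi^m\to\phi_*\in\cS$ and $\|\psi^m-\phi_*\|\le Ce^{-\ell_m}$. We may assume that $\varrho_m>0$ for all $m$. By \eqref{gain},
\[
\ell_{m+1}\ge\ell_m+(\alpha-o(1))N_m\log\ell_m .
\]
The function $\Phi(\ell):=\ell/\log\ell$ is increasing for $\ell\ge3$, and $\Phi'(\ell)\sim1/\log\ell$. Since $N_m\log\ell_m=o(\ell_m)$, it follows that
\[
\Phi(\ell_{m+1})\ge\Phi(\ell_m)+(\alpha-o(1))N_m .
\]
Iteration $m$ takes $(1+o(1))N_m$ steps, and $N_m=o(\Phi(\ell_m))$. Summing over the iterations shows that $\psi^{(n)}=\psi^m$ implies $(\alpha-o(1))n\le\Phi(\ell_m)$. Therefore $\ell_m\ge(\alpha-o(1))\,n\log n$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{newton}]
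Let $\phi\in\M$ and $u\in\cS$, with $r=\dist(\phi,\cS)=\|\phi-u\|>0$ small. Put $\cB=E''(\phi)-\widetilde\lambda_\phi\cI$ and $\sigma=M\res(\phi)$. Lemma~\ref{base}, applied with $\cP_1$, gives $\res(\phi)\asymp r$. By Proposition~\ref{coercive}, for large $M$ and small $r$, the form $\cB+\sigma\cI$ is coercive on $T_\phi\M$ with constant $c\sigma$. So the gradient $g$ is well defined. From now on, constants may depend on $M$, so that $\sigma\asymp r$.

Put $w=\Pi_\phi(\phi-u)$. Taylor's formula gives $E'(\phi)-\lambda_g\cI\phi=\cB w+O(r^2)$ in $H^{-1}$. Hence
\[
\la(\cB+\sigma\cI)(g-w),v\ra=O(r^2\|v\|)\qquad\text{for }v\in T_\phi\M .
\]
Taking $v=g-w$ yields $\|g\|\le Cr$. The next iterate is therefore $\phi^+=\phi-g+O(r^2)$.

Let $\xi:=E'(\phi)-\widetilde\lambda_\phi\cI\phi-\cB g$. Then $\|\xi\|_{H^{-1}}\le Cr$, and $\xi=\sigma\cI g$ on $T_\phi\M$. Moreover,
\[
E'(\phi^+)-\widetilde\lambda_\phi\cI\phi^+=\xi+O(r^2).
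\]
For $v\in T_{\phi^+}\M$, we have $v=\Pi_\phi v+O(r\|v\|)$, so $\la E'(\phi^+),v\ra=O(r^2\|v\|)$. Thus $\res(\phi^+)\le Cr^2$, and $\dist(\phi^+,\cS)\le Cr^2$ by Lemma~\ref{base}. Since $\|\phi^+-\phi\|\le Cr$, the iterates converge to some $\phi_*\in\cS$, with $\|\phi^n-\phi_*\|\asymp\dist(\phi^n,\cS)$. The theorem follows.
\end{proof}

\section{Examples}\label{S5}

By Corollary~\ref{equiv}, the attainable exponents are determined by $s_n$. Weyl's law alone gives no lower bound for $s_n$, because one step removes a multiple eigenvalue entirely. In the following examples the rotation separates the eigenvalues, and the exponents $1/d$ and $2/d$ cannot be increased.

Let $j_{m,l}$ be the $l$-th positive zero of the Bessel function $J_m$. For $m\ge1$, Sturm's comparison theorem gives $m<j_{m,l}\le C(m+l)$ and $j_{m,l+1}-j_{m,l}>\pi$; see \cite[Chapter XV]{Wa}. Hence, for integers $R\le m,l,l'<2R$,
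\begin{equation}\label{bessel}
j_{m,l}^2\asymp R^2,\qquad|j_{m,l}^2-j_{m,l'}^2|\ge cR\,|l-l'| .
\end{equation}

The first example concerns the preconditioner and the type of domain used in the experiments of \cite{FT}. It allows every potential and every nonlinearity.

\begin{prop}\label{ex1}
Let $\D\subset\mathbb R^2$ be a disk centered at the origin. There is a null set of frequencies, depending only on $\D$, such that the following holds for every $\Omega>0$ outside it. For all $V,f$ satisfying \textbf{(A2)}--\textbf{(A4)}, every orbit $\cS$ on which $E$ is Morse--Bott, and $\cP_4$ with any $\sigma_0>0$,
\[
s_n\ge\Big(\frac c{n\log^6n}\Big)^n\qquad\text{for all large }n .
\]
Hence the best exponent in Corollary~\ref{equiv} is exactly $\alpha=1=2/d$.
\end{prop}
\begin{proof}
If $\D$ has radius $\rho$, the operator $-\frac12\Delta-\Omega\Lz$ has the eigenvalues $\Lambda_{m,l}=j_{m,l}^2/(2\rho^2)-\Omega m$. Fix an integer $\Omega_1$, let $\Omega\in(0,\Omega_1)$, and let $R$ be a large power of $2$. Consider the $R^2$ indices with $R\le m,l<2R$. Let $Z_R(\Omega)$ count the ordered pairs of distinct indices with $|\Lambda_{m,l}-\Lambda_{m',l'}|\le1$.

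By \eqref{bessel}, such a pair has $m\ne m'$. For given $m,l,m'$, only $O(1)$ values of $l'$ can occur as $\Omega$ ranges over $(0,\Omega_1)$. Each occurs on a set of $\Omega$ of measure at most $2/|m-m'|$. Therefore
\[
\int_0^{\Omega_1}Z_R\,\mathrm d\Omega\le CR^2\log R .
\]
By Markov's inequality and the Borel--Cantelli lemma, almost every $\Omega$ satisfies $Z_R\le R^2\log^3R$ for all large $R$ of this form. By Tur\'an's theorem, a graph with $R^2$ vertices and average degree at most $\log^3R$ has an independent set of size at least $R^2/(1+\log^3R)$. So that many of the $\Lambda_{m,l}$ are pairwise more than $1$ apart.

Fix $u\in\cS$ and one of these eigenvalues $\Lambda$. Its eigenspace has real dimension at least two, so it contains an $L^2$-normalized $w\in T_u\M$. Since $V$ and $u$ are bounded,
\[
|\la\cB_uw,v\ra-\Lambda(w,v)_{L^2}|\le C_0\|v\|_{L^2}\qquad\text{for all }v\in T_u\M .
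\]
By \eqref{garding}, the form $\cB_u$ on $T_u\M$ defines a self-adjoint operator with compact resolvent in the $L^2$-closure of $T_u\M$. This operator thus has an eigenvalue $\xi$ with $|\xi-\Lambda|\le C_0$. For large $R$ we have $\xi\asymp R^2$, and the eigenvector is $L^2$-orthogonal to $T_u\cS$. As $\cP_4=\cB_u+\sigma_0\cI$ on $T_u\M$, the eigenvector lies in $\cN_u$, and $\xi/(\xi+\sigma_0)\in\Sigma$.

Keep every $\lceil2C_0+1\rceil$-th of the separated values $\Lambda$. The corresponding $\xi$ are at least $1$ apart. So $\Sigma$ contains $cR^2/\log^3R$ points with mutual distances at least $\varepsilon:=cR^{-4}$. Given a large $n$, choose $R$ with $R^2\le Cn\log^3n$ for which there are at least $n+1$ such points $y_0<\dots<y_n$. Then
\[
\prod_{j\ne i}|y_i-y_j|\ge\varepsilon^n\,i!\,(n-i)!\ge(\varepsilon/2)^nn! ,
\]
and Lemma~\ref{poly}-$(iii)$ gives the bound.
\end{proof}

The second example covers both dimensions and all four preconditioners. In it, Theorem~\ref{upper} is sharp up to the value of $M$.

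\begin{prop}\label{ex2}
Let $f=0$, $V=1$ and $\Omega\in(0,\frac12)$. Let $\D$ be the unit disk if $d=2$, and the cylinder of height $h$ over the unit disk if $d=3$. The ground states form one orbit $\cS$, on which $E$ is Morse--Bott. Fix one of $\cP_1,\dots,\cP_4$, and let $\alpha=1/d$ for $\cP_1$ and $\alpha=2/d$ otherwise. For almost every $\Omega$ (and $h$),
\[
s_n\ge(c/n)^{\alpha n}\qquad\text{for all large }n .
\]
For $\cP_2=\cP_3$, there are moreover initial values arbitrarily close to $\cS$ such that the P-RG with \emph{arbitrary real} step sizes satisfies $\dist(\phi^n,\cS)\ge(c/n)^{2n/d}$ for all large $n$.
\end{prop}
\begin{proof}
The eigenvalues of $\cH_0$ are $1+\nu_i-\Omega m$, with $m\in\mathbb Z$. For $d=2$, the index is $i=(m,l)$ and $\nu_i=j_{|m|,l}^2/2$. For $d=3$, it is $i=(m,l,k)$ and $\nu_i=j_{|m|,l}^2/2+\pi^2k^2/(2h^2)$. Let $\nu_*:=\min_i\nu_i$. The Rayleigh quotient shows that $\nu_i\ge\nu_*+m^2/2$. So $\lambda_g=1+\nu_*$ is a simple lowest eigenvalue, which proves the first claim.

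The $L^2$-normalized eigenfunctions $e_i$ with $m\ge1$ lie in $\cN_u$. They are eigenvectors of $\cA_u$, with eigenvalues
\[
\zeta_i=1-\frac{\Omega m+\nu_*+a'}{\nu_i+a'}\quad\text{for }\cP_1,\qquad
\zeta_i=1-\frac{\sigma'}{\nu_i-\Omega m-\nu_*+\sigma'}\quad\text{otherwise}.
\]
Here $a'\in\{a,a+1\}$ and $\sigma'\in\{\lambda_g+a,\sigma_0\}$ do not depend on $\Omega$. For a large integer $R$, consider the $R^d$ indices with all entries in $[R,2R)$, and put $Y_i:=R^{\alpha d}(\zeta_i-1)$. These numbers are bounded. Call a \emph{row} a set of such indices that differ only in $l$. By \eqref{bessel}, the $Y_i$ in one row are at least $c/R$ apart.

We claim that, for almost all parameters and all large $R$,
\begin{equation}\label{sep}
|Y_i-Y_{i'}|\ge cR^{-12}\qquad\text{for }i\ne i' .
\end{equation}
The difference $\zeta_i-\zeta_{i'}$ is a fraction with denominator $\asymp R^4$ and numerator $A\Omega+B$, where
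\begin{align*}
A&=(m'-m)(\nu_i+a')+m(\nu_i-\nu_{i'}),&B&=(\nu_*+a')(\nu_i-\nu_{i'})&&\text{for }\cP_1,\\
A&=\sigma'(m'-m),&B&=\sigma'(\nu_i-\nu_{i'})&&\text{otherwise}.
\end{align*}
If $m=m'$, then $|A\Omega+B|\ge c|\nu_i-\nu_{i'}|$. Within a row, this is at least $cR$. For $k\ne k'$, the difference $\nu_i-\nu_{i'}$ is affine in $h^{-2}$, with slope at least $1$ in modulus. So it is below $R^{-8}$ in modulus only for $h^{-2}$ in a set of measure at most $2R^{-8}$.

If $m\ne m'$, then $\max\{|A|,|B|\}\ge c$. For $\cP_1$, this is seen by distinguishing whether $|\nu_i-\nu_{i'}|\le1$ or not. Hence $|A\Omega+B|\le R^{-8}$ only for $\Omega\in(0,\frac12)$ in a set of measure at most $CR^{-8}$. There are at most $R^6$ pairs. The Borel--Cantelli lemma, applied first in $h$ and then in $\Omega$, proves \eqref{sep}.

Fix $i$, and order the points of any row by their distance from $Y_i$. For $t\ge2$, the $t$-th point has distance at least $c(t-1)/(2R)$. The nearest point is either $Y_i$ itself or obeys \eqref{sep}. Multiplying over the $R^{d-1}$ rows gives
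\[
\prod_{i'\ne i}|Y_i-Y_{i'}|\ge\Big(cR^{-12}\Big(\frac c{2R}\Big)^{R-1}(R-1)!\Big)^{R^{d-1}}\ge c_1^{R^d}
\]
for some $c_1>0$. Since the $Y_i$ are bounded, a bound of the same form holds for the product over any subset. Given $n$, take the least $R$ with $R^d\ge n+1$, and select $n+1$ of the indices. By Lemma~\ref{poly}-$(iii)$, every real polynomial $q$ of degree at most $n$ satisfies
\begin{equation}\label{qlow}
\max_i|q(\zeta_i)|\ge(cR^{-\alpha d})^n|q(0)|\ge(c'/n)^{\alpha n}|q(0)| .
\end{equation}
Taking $q=Q_n$ gives the bound for $s_n$.

For $\cP=\cP_2$, we have $g(\phi)\in\operatorname{span}\{\phi,\cP^{-1}\cI\phi\}$. So, whatever the step sizes, $\phi^n=q(I-\sigma'\cP^{-1}\cI)\phi^0$ for a real polynomial $q$ of degree at most $n$. The operator $I-\sigma'\cP^{-1}\cI$ has the eigenvalue $0$ on $u$ and the eigenvalue $\zeta_i$ on $e_i$. Let $\phi^0$ be the normalization of
\[
u+t\sum_{i:\,m\ge1}|i|^{-4}e_i\in H_0^1(\D),
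\]
with $t>0$ small. If $\dist(\phi^n,\cS)\le\frac12$, then $|q(0)|\ge\frac12$. In that case $\dist(\phi^n,\cS)\ge ctR^{-4}\max_i|q(\zeta_i)|$, and \eqref{qlow} finishes the proof.
\end{proof}

\section{Conclusion}\label{S6}

The linear rate $\frac{L-\mu}{L+\mu}$ is a limitation of constant step sizes. With variable step sizes, the P-RG converges to Morse--Bott minimizers at the rate $(C/n)^{\alpha n}$ for every preconditioner in the class of \cite{FT}. No first-order scheme with bounded coefficients has a better exponent, and the Morse--Bott condition is necessary for such an estimate. Step sizes computed from the gradients achieve the exponents \eqref{alpha} up to $o(1)$.

Some questions remain open. The constants and the radius $\delta$ depend on $\mu$ and $L$, and we have not estimated the accuracy at which the factorial regime begins in computations. For $d=3$, and for $\cP_1,\cP_2,\cP_3$ in either dimension, the sharpness of the explicit values $1/d$ and $2/d$ is proved only in the examples with $f=0$. We also do not know whether unbounded step sizes can restore superlinear convergence at every degenerate minimizer.

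\appendix
\section{Proof of Proposition~\ref{orbit}}\label{AppA}

With $\bm a=(-y,x)$ or $\bm a=(-y,x,0)$, the equation for $\phi_g$ reads
\[
\tfrac12(-i\nabla-\Omega\bm a)^2\phi_g+\big(V-\tfrac12\Omega^2|\bm a|^2+f(|\phi_g|^2)\big)\phi_g=\lambda_g\phi_g .
\]
The potential in parentheses is nonnegative by \textbf{(A3)} and \textbf{(A4)}. Kato's inequality \cite{Ka} therefore gives $-\Delta|\phi_g|\le2\lambda_g|\phi_g|$ in the weak sense. Subsolutions in $H_0^1(\D)$ of this equation are bounded above \cite[Theorem 8.15]{GT}. So $\phi_g\in L^\infty(\D)$.

The rotations $U_\beta\phi:=\phi(A_\beta\,\cdot)$ form a strongly continuous group of isometries on both $L^2(\D)$ and $H_0^1(\D)$. By density of test functions,
\begin{equation}\label{rot}
w_\beta:=U_\beta\phi_g-\phi_g=\int_0^\beta U_t\,i\Lz\phi_g\,\mathrm dt\qquad\text{in }L^2(\D).
\end{equation}
Subtracting the equations for $U_\beta\phi_g$ and $\phi_g$ gives
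\[
\la E'(\phi_g+w_\beta)-E'(\phi_g),w_\beta\ra=\lambda_g\|w_\beta\|_{L^2}^2 .
\]
By \eqref{garding}, $\|w_\beta\|\le C\|w_\beta\|_{L^2}\le C|\beta|$. Thus $w_\beta/\beta$ is bounded in $H_0^1(\D)$, and its $L^2$-limit $i\Lz\phi_g$ belongs to $H_0^1(\D)$.

It follows that \eqref{rot} holds in $H_0^1(\D)$, so the map $(\omega,\beta)\mapsto e^{i\omega}U_\beta\phi_g$ is $C^1$. By equivariance it has constant rank, and it induces an injective immersion of the torus modulo the stabilizer of $\phi_g$. This quotient is compact, so $\cS$ is embedded, with the stated tangent spaces. Differentiating $E'(u)=\lambda_g\cI u$ along $\cS$ gives $T_u\cS\subset\ker\cB_u$.\qed

\section{Proof of Propositions~\ref{coercive} and~\ref{decay}}\label{AppB}

\begin{proof}[Proof of Proposition~\ref{coercive}]
Let $u\in\cS$ be nearest to $\phi$, and put $r=\|\phi-u\|$. By \eqref{garding}, $\cB_u+C_1\cI$ is coercive for some $C_1\ge1$. Since $\cB_u\ge0$ on $T_u\M$, every $w\in T_u\M$ satisfies
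\[
\la(\cB_u+\sigma\cI)w,w\ra\ge\frac\sigma{C_1}\la(\cB_u+C_1\cI)w,w\ra\ge c\sigma\|w\|^2 .
\]
Apply this to $w=\Pi_uv=v+O(r\|v\|)$, and use $E''(\phi)-\widetilde\lambda_\phi\cI=\cB_u+O(r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decay}]
For $v,w\in T_u\M$,
\begin{equation}\label{AI}
((\cA_u-I)v,w)_{\cP_u}=\la(E''(u)-\cP_u)v,w\ra-\lambda_g(v,w)_{L^2}.
\end{equation}
Hence $\|(\cA_u-I)v\|\le C\|v\|_{L^p}$, and Rellich's theorem gives compactness.

By Weyl's law, the $j$-th Dirichlet eigenvalue of $-\Delta$ is at least $cj^{2/d}$. So every $j$-dimensional subspace of $H_0^1(\D)$ contains a vector $v\ne0$ with
\begin{equation}\label{weyl}
\|v\|_{L^2}\le Cj^{-1/d}\|v\| .
\end{equation}
Choose such a $v$ in the span of the eigenvectors for $\kappa_1,\dots,\kappa_j$. With $\vartheta=d(\frac12-\frac1p)<1$, the Gagliardo--Nirenberg inequality gives
\[
|\kappa_j|\,\|v\|\le C\|(\cA_u-I)v\|\le C\|v\|_{L^2}^{1-\vartheta}\|v\|^{\vartheta}\le Cj^{-(1-\vartheta)/d}\|v\| .
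\]
This is the first case of \eqref{alpha}.

Since $u\in L^\infty(\D)$, the operator $E''(u)-\cP_1$ is the sum of $-\Omega\Lz$ and an operator bounded on $L^2$. As $|(\Lz v,w)_{L^2}|\le C\|v\|_{L^2}\|w\|$, condition \textbf{(A5)}-$(iii)$ holds with $p=2$. This gives $\alpha=1/d$.

For $\cP_2,\cP_3,\cP_4$, the difference $E''(u)-\cP_u$ is itself bounded on $L^2$. At least $j/2$ of the numbers $\kappa_1,\dots,\kappa_j$ have the same sign. Choose $v$ as in \eqref{weyl} in the span of their eigenvectors. Then \eqref{AI} yields
\[
|\kappa_j|\,\|v\|_{\cP_u}^2\le\big|((\cA_u-I)v,v)_{\cP_u}\big|\le C\|v\|_{L^2}^2\le Cj^{-2/d}\|v\|^2 .\qedhere
\]
\end{proof}

\end{document}
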